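\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Qa}{\overline{\mathbb{Q}}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\fa}{\mathfrak{a}}
\newcommand*{\fp}{\mathfrak{p}}
\newcommand*{\Nm}{\mathrm{N}}
\newcommand*{\Pic}{\operatorname{Pic}}
\newcommand*{\re}{\operatorname{Re}}

\title{Polynomial independence of CM points in elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rank of any $n$ distinct CM points on an elliptic curve over $\Q$ grows at least like a fixed power of $n$. No condition is placed on their CM fields, conductors or Galois orbits. A subgroup of rank $r$ therefore contains only polynomially many CM points. This gives a polynomial form of finiteness theorems of Buium--Poonen and Pila--Tsimerman. The proof uses the zero-free half-plane for Dirichlet $L$-functions recently released by OpenAI.
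\end{abstract}

\maketitle

\section{Introduction and main results}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and $\phi:X_0(N)\to E$ a modular parameterization with $\phi(\infty)=0$. We prove a lower bound for the number of independent points in an arbitrary finite set of CM points of $E$, in terms of its size alone.

\begin{definition*}
(i) A point of $Y_0(N)$ is \emph{special} if the elliptic curves it parameterizes have complex multiplication. A \emph{CM point} of $E$ is the image of a special point. We write $\Sigma$ for the set of CM points.

(ii) The \emph{rank} of a subset of $E(\C)$ is the dimension of its span in $E(\C)\otimes\Q$.
\end{definition*}

We impose no Heegner hypothesis, and $E$ may itself have complex multiplication. In that case the rank over ${\rm End}(E)$ is at least half the rank just defined.

\begin{thm}\label{main}
There are an absolute constant $\delta>0$ and a constant $c(\phi)>0$ such that every set of $n$ distinct CM points of $E$ has rank at least
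$$c(\phi)\,n^{\delta}-1.$$
\end{thm}

One input to the proof is unrefereed. It is OpenAI's theorem \cite{OAI} that Dirichlet $L$-functions have no zeros in $\re s>7/8$, stated as Theorem \ref{half} below. We need it only for odd quadratic characters, where it would also follow from GRH. All other inputs are published.

\medskip
\noindent
{\bf Example.\/} Take a special point whose discriminant is fundamental with $k$ prime factors, and its $2^{k-1}$ conjugates under the ambiguous ideal classes. The group $(\Z/2)^{k-1}$ can act faithfully on a lattice of rank $k-1$. By Theorem \ref{main}, however, the images of these points have rank exponential in $k$, whatever the size of the discriminant.
\medskip

Nekov\'a\v r and Schappacher \cite{NS} showed that only finitely many Heegner points are torsion. Rosen--Silverman \cite{RS} and K\"uhne \cite{Ku} proved independence results for points with distinct CM fields. Buium and Poonen \cite{BP} showed that $\Sigma$ has finite intersection with every subgroup of finite rank. Pila and Tsimerman \cite{PT} described, for each fixed $n$, all dependencies among $n$ CM points. They deduced that this intersection is bounded by some function of the rank \cite[Corollaries 1.3 and 1.4]{PT}, but their proof gives no rate of growth. Theorem \ref{main} says that the function is polynomial.

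\begin{cor}\label{count}
Let $\Gamma\subset E(\C)$ be a subgroup of finite rank $r$. Then
$$|\Gamma\cap\Sigma|\le C(\phi)\,(r+1)^{1/\delta}.\qquad\qed$$
\end{cor}

For comparison, the uniform Mordell--Lang bound of \cite{DGH} is exponential in the rank. The theorem of \cite{PT} is a case of the Zilber--Pink conjecture. Dill and Ottolini \cite{DO} report that a proof of that conjecture for mixed Shimura varieties has now been announced by Alp\"oge and a collaborator, and another made public by OpenAI. We do not use it. Its statement concerns one power of the graph of $\phi$ at a time, and says nothing about growth in $n$.

Power lower bounds are known for special configurations. Templier \cite{Te}, following Michel--Venkatesh \cite{MV1}, treats a complete Galois orbit of Heegner points. The work of Cornut and Vatsal \cite{Co,Va} treats complete orbits in an anticyclotomic tower. The difficulty in Theorem \ref{main} is that the points may form a very small and unstructured part of an orbit. Already for orbits of subgroups we get a non-vanishing statement.

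\begin{cor}\label{nonvan}
Let $\OO\subset K$ be the endomorphism ring of a special point of $Y_0(N)$, and $H$ any subgroup of $\Pic(\OO)$. At least $c(\phi)|H|^\delta-1$ characters of $H$ extend to a character $\chi$ of $\Pic(\OO)$ for which $L(E/K,\chi,s)$ has a simple zero at $s=1$.
\end{cor}

\begin{proof}
The rank of the $H$-orbit of the corresponding CM point $x$ is the number of restrictions to $H$ of characters $\chi$ with $x_\chi\ne0$. Apply Theorems \ref{main} and \ref{GZ}, decreasing $c(\phi)$ to allow for $\deg\phi$.
\end{proof}

We expect Theorem \ref{main} to hold with $\delta=1$, whereas our $\delta$ is very small. We also do not treat the Shimura curves and general correspondences allowed in \cite{PT}.

The main case is that of $n$ conjugate points of discriminant $-\Delta$, and it needs two arguments. When $n$ is at most a power of $\log\Delta$ we use the Gross--Zagier formula. We average central derivatives as in \cite{Te}, and save a power of $\log\Delta$ by a sieve. This use of a sieve comes from Holowinsky \cite{Ho} and, for CM points, from \cite{Kh,BBK}.

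For larger $n$ that approach would need a power-saving estimate of mixing type, which we cannot prove. We show instead that a single Galois automorphism moves a power of $n$ of the points into the cusps, all at different depths. Their subset sums are then distinct, which forces the rank to be large. Moving a conjugate into a cusp goes back to Andr\'e \cite{An}. To move many at once we factor ideals into a short prime part and a long part, adapting an idea of Matom\"aki--Radziwi\l\l\ \cite{MR}.

The paper is arranged as follows. The Gross--Zagier setting is in \S2, and the argument at the cusps in \S3. Estimates for $L$-functions and quadratic forms are in \S4. The theorem is proved for a single order in \S5, and in general in \S6. Implied constants may depend on $\phi$ and $\epsilon$, but exponents are absolute. We write $\tau$ for the divisor function.

\section{The Gross--Zagier setting}

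Let $s$ be a special point, given by a cyclic isogeny $C_1\to C_2$ of degree $N$. Its \emph{order} $\OO$ is the ring of endomorphisms of $C_1$ preserving the kernel. Let $K=\OO\otimes\Q$ have discriminant $-D$ and quadratic character $\eta$. Let $c$ be the conductor of $\OO$, and put
$$\Delta=Dc^2,\quad G=\Pic(\OO),\quad h=|G|,\quad \LL=\log\Delta,\quad\LL_2=\log\log\Delta.$$
Only finitely many special points have bounded $\Delta$, and we assume that $\Delta$ is large. The group $G$ acts simply transitively on the conjugates of $s$ over $K$, and $h\ll\sqrt\Delta\,\LL$.

Set $T_p=K_p^\times/\Q_p^\times\OO_p^\times$ and $T=\bigoplus_pT_p$. An element $t\in T$ corresponds to a primitive invertible ideal of $\OO$, whose norm we call $m(t)$. There is a surjection $T\to G$. The elements above $A\in G$ correspond to the primitive vectors, up to sign, of a form of discriminant $-\Delta$, and $m(t)$ is the value of the form. Write $m(A)$ for its minimum. The values at two independent vectors have product at least $\Delta/4$. Hence
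\begin{equation}\label{unique}
\text{at most one $t$ above $A$ has $m(t)<\sqrt\Delta/2$.}
\end{equation}
Counting sublattices of $\OO$ gives
\begin{equation}\label{ball}
\#\{A\in G:m(A)\le R\}\ll R^2.
\end{equation}

Let $\pi$ be the automorphic representation of ${\rm PGL}_2$ attached to $E$, with Hecke eigenvalues normalized so that $|\lambda(n)|\le\tau(n)$. For $\chi\in\widehat G$ write
$$L(u,\chi)=L(E/K,\chi,1+u)=\prod_pL_p(u,\chi_p).$$
If $Q_\chi$ is its conductor, then $Q_\chi^{u/2}(2\pi)^{-2u}\Gamma(1+u)^2L(u,\chi)$ is entire, and either even or odd.

If $p^k\,\|\,c$, a character of $T_p$ has conductor $p^i$ with $0\le i\le k$. We call it \emph{primitive} if $i=k$. For $p\nmid N$, the $p$-part of $Q_\chi$ is that of $D^2p^{4i}$, and $L_p=1$ if $i>0$.

The point $s$ gives an embedding of $K$ in $M_2(\Q)$ which meets the standard Eichler order of level $N$ in $\OO$. With $v_p$ a unit newvector of $\pi_p$, put
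$$\alpha_p(\chi_p)=\sum_{t\in T_p}\langle \pi_p(t)v_p,v_p\rangle\chi_p(t).$$
The coefficients decay exponentially, since $\pi_p$ is tempered. They are real, so $\alpha_p$, like $L$, is unchanged by $\chi\mapsto\chi^{-1}$. Let $x=\phi(s)$, and let $x_\chi$ be its $\chi$-component in $E(\Qa)\otimes\C$.

\begin{thm}\label{GZ}
Let $\chi\in\widehat G$.

1. $x_\chi\ne0$ if and only if $L'(0,\chi)\ne0$ and $\alpha_p(\chi_p)\ne0$ for every $p$.

2. If $\alpha_p(\chi_p)\ne0$ for every $p\mid N$, the functional equation is odd.

3. If $p\nmid N$ and $\chi_p$ is primitive, then $\alpha_p(\chi_p)\ne0$.
\end{thm}

\begin{proof}
The first assertion follows from the Gross--Zagier formula of Yuan--Zhang--Zhang \cite[Theorem 1.2]{YZZ}. The second follows from the Tunnell--Saito theorem \cite[Theorem 1.3]{YZZ}, as a principal series always admits the local linear form. The third is the test vector theorem of Gross--Prasad \cite{GP}.
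\end{proof}

At the primes dividing $N$ we need a substitute for the third assertion.

\begin{lemma}\label{local}
Fix $p$, and let $p^k\,\|\,c$. There is a function $\omega_p\ge0$ of mean $1$ on $\widehat T_p$ with the following properties, where constants depend only on $E$ and $p$.

1. Where $\omega_p\neq0$, we have $\alpha_p\ne0$, the character has conductor $p^{k-O(1)}$, and the local conductor of the $L$-function takes a single value $p^{4k+O(1)}$.

2. The function $\omega_p(\chi)L_p(-u,\chi)^{-1}$ is a sum of $O(1)$ terms $z\chi(t)p^{ju}$ with $z$, $j$ and $m(t)$ all bounded.
\end{lemma}

\begin{proof}
Optimal embeddings of a quadratic order in $M_2(\Z_p)$ are conjugate under ${\rm GL}_2(\Z_p)$. So for bounded $k$ there are only finitely many local situations, and we may treat each separately. The mean of $\alpha_p$ is $1$. If $T_p$ is finite, support $\omega_p$ on one character where $\alpha_p\ne0$. Otherwise $\widehat T_p$ is a finite union of circles. On each the conductors are constant, $\alpha_p$ is real analytic, and $L_p^{-1}$ is a trigonometric polynomial. Choose a circle on which $\alpha_p$ is not identically zero. Let $\omega_p$ be supported there, and given by a non-negative trigonometric polynomial vanishing at the zeros of $\alpha_p$.

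Now let $k$ be large. Write $U(l)$ for the principal congruence subgroup of level $p^l$, and let $p^{l_0}\,\|\,N$. After conjugation by ${\rm GL}_2(\Z_p)$, the newvector becomes a $U(l_0)$-fixed vector $v$, and
$$K_p\cap M_2(\Z_p)=\Z_p[\beta],\qquad \beta=\begin{pmatrix}0&1\\-a&b\end{pmatrix},\qquad a,b\in p^{k-l_0}\Z_p.$$
For fixed $j$, the elements $1+y\beta$ with $y\in p^{-j}\Z_p$ form a subgroup $B_j\subset T_p$, on which $m$ is bounded. As $k\to\infty$ they approach $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ uniformly.

The space of $U(l_0)$-fixed vectors is finite dimensional, and no non-zero vector of $\pi_p$ is fixed by all $n(y)$. So for some $j$ depending only on $\pi_p$, the vector $v$ has a non-zero component $v'$ for a non-trivial character $\psi$ of $B_j$. It is fixed by $U(l)$, where $l=l_0+2j$. Moreover $n(y_0)v'=\zeta v'$ for some $y_0\in p^{-j}\Z_p$ and $\zeta\ne1$.

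We claim that $\langle tv',v'\rangle=0$ for $t\notin B_{l+j}$. Such a $t$ is represented by $e+\beta$ with $e\in p^{l+j}\Z_p$. Put $\gamma=\left(\begin{smallmatrix}1&0\\-e&1\end{smallmatrix}\right)\in U(l)$ and $g=\gamma n(y_0)\gamma^{-1}$. Then $gv'=\zeta v'$, while
$$tgt^{-1}=\begin{pmatrix}1&0\\-(e^2+be+a)y_0&1\end{pmatrix}\in U(l).$$
Hence $\langle tv',v'\rangle=\langle tgv',v'\rangle=\zeta\langle tv',v'\rangle$, proving the claim.

Thus, for $\chi$ extending $\overline\psi$, the number $\alpha_p(\chi)=\sum_t\langle tv',v'\rangle\chi(t)$ depends only on the restriction of $\chi$ to $B_{l+j}$. As $v'\ne0$, it is non-zero for some restriction $\psi'$. Take
$$\omega_p(\chi)=\sum_{t\in B_{l+j}}\overline{\psi'(t)}\chi(t).$$
Since $\psi'\ne1$, it determines the conductor of $\chi$, which is $p^{k-O(1)}$. There are finitely many algebras $K_p$. So for large $k$ the twist by $\chi$ of the base change of $\pi_p$ has trivial $L$-factor, and its conductor is the square of that of $\chi$. Both assertions follow.
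\end{proof}

We now modify the $L$-functions so that they all have the same functional equation. Fix a large constant $p_0\ge N$.

\begin{definition*}
Put $Z(u,\chi)=\prod_pZ_p(u,\chi_p)$, where, for $p^k\,\|\,c$,
$$Z_p=\begin{cases}\omega_p(\chi_p)L_p(-u,\chi_p)^{-1}&p\le p_0,\\
L_p(u,\chi_p)&p>p_0,\ \chi_p\text{ primitive},\\
(1-p^{-2iu})^2L_p(u,\chi_p)&p>p_0,\ \chi_p\text{ of conductor }p^{k-i},\ i\ge1.\end{cases}$$
\end{definition*}

\begin{prop}\label{Zprop}
There is $q\asymp\Delta$ such that $q^u\Gamma(1+u)^2Z(u,\chi)$ is entire and odd for every $\chi\in\widehat G$. If $Z'(0,\chi)\ne0$, then $x_\chi\ne0$, and $\chi$ has conductor $c/e$ with $e$ dividing a fixed integer $C_0=C_0(E)$.
\end{prop}

\begin{proof}
If some $\omega_p(\chi_p)$ vanishes then $Z=0$. Otherwise the functional equation of $L(u,\chi)$ is odd. At $p\le p_0$ we have multiplied by the even function $\omega_pL_p(u)^{-1}L_p(-u)^{-1}$, and the local conductor is independent of $\chi$. At $p>p_0$ the function $p^{2iu}(1-p^{-2iu})^2$ is even, and the factor $p^{2iu}$ restores the missing part of $Q_\chi^{u/2}$. This proves the first assertion.

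The factor $(1-p^{-2iu})^2$ has a double zero at $0$. So $Z'(0,\chi)\neq0$ forces $\chi_p$ to be primitive for all $p>p_0$, and $L'(0,\chi)\ne0$. Now apply Theorem \ref{GZ} and Lemma \ref{local}.
\end{proof}

\section{The cusps}

The \emph{depth} of a point $(C_1\to C_2)$ of $Y_0(N)$ is the imaginary part of the point representing $C_1$ in the standard fundamental domain of ${\rm SL}_2(\Z)$. If $C_1$ corresponds to the class $A$ of an order of discriminant $-\Delta$, the depth is
$$y(A)=\frac{\sqrt\Delta}{2m(A)}.$$

\begin{prop}\label{cusp}
Let $s_1,\dots,s_R$ be special points whose curves $C_1$ have the same endomorphism ring, of discriminant $-\Delta$. Suppose that their depths have distinct integer parts. If their images in $E$ have rank $r$, then $R\ll(r+1)\log\Delta$.
\end{prop}

\begin{proof}
A point $s$ of large depth $y$ lies near a cusp $\kappa$. By the Fourier expansion there, $\phi(s)-\phi(\kappa)$ has an elliptic logarithm $z$ with
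$$\log|z|=-c_\kappa y+O(1),\qquad c_\kappa>0.$$
Discard the $O(1)$ points of small depth, keep those near the most popular cusp, and thin these out by a constant factor. We are left with $R'$ points, where $R\ll R'+1$, whose logarithms satisfy $0<|z_{i+1}|\le|z_i|/3$. We may assume that $\sum|z_i|$ is less than the length of every non-zero period. The $2^{R'}$ subset sums of the points $x_i=\phi(s_i)-\phi(\kappa)$ are then distinct.

The $x_i$ generate a group $\Gamma$ of rank at most $r+1$. They are defined over a single field of degree $d\ll\Delta$, namely a ring class field with the $N$-th roots of unity adjoined. Singular moduli are algebraic integers with conjugates of size $O(e^{\pi\sqrt\Delta})$, so $\hat h(x_i)\ll\sqrt\Delta$. Since $R\le\sqrt\Delta$, the subset sums have height $O(\Delta^{3/2})$.

By Masser \cite{Ma}, there is $c_1=c_1(E)>0$ such that a field of degree $d\ge2$ contains $O(d\log d)$ points of $E$ of height at most $c_1/d$. Cover the ball $\hat h\ll\Delta^{3/2}$ in $\Gamma\otimes\R$ by balls of diameter $(c_1/d)^{1/2}$. This takes $\exp(O((r+1)\log\Delta))$ balls, and $O(d\log d)$ points of $\Gamma$ map into each. Comparing with $2^{R'}$ gives the result.
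\end{proof}

\section{Arithmetic estimates}

\begin{thm}[OpenAI \cite{OAI}]\label{half}
Dirichlet $L$-functions have no zeros in the half-plane $\re s>7/8$.\ \qed
\end{thm}

We take this statement as recorded in \cite{Xie}, and have not checked its proof. It enters only through the following proposition.

\begin{prop}\label{dirichlet}
We have:

1. $L(s,\eta)\ll(D|s|)^\epsilon$ for $\re s\ge9/10$;

2. $L(1,\eta)\gg\LL_2^{-1}$ and $L'(1,\eta)/L(1,\eta)\ll\LL_2$;

3. for $U\ge\LL^{20}$ there are $\gg U/\log U$ primes in $(U,2U]$ which split in $K$ and do not divide $c$.
\end{prop}

\begin{proof}
These follow as they do under GRH \cite[\S5.7]{IK}. The first comes from the Borel--Carath\'eodory and three circles theorems. The explicit formula gives $\sum_{n\le X}\Lambda(n)\eta(n)\ll X^{7/8}\log^2(DX)$. This gives the third, as $\Delta$ has $O(\LL)$ prime factors. It also allows the series for $\log L(1,\eta)$ and $L'/L(1,\eta)$ to be cut off at $\LL^{20}$ with error $O(1)$, which gives the second.
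\end{proof}

Next is the subconvexity theorem of Michel--Venkatesh \cite[Theorem 1.1]{MV2}. We apply it to the theta series of $\chi$, or to two Dirichlet characters if $\chi^2=1$.

\begin{thm}\label{subconv}
There is an absolute $\theta\in(0,1/100)$ such that the Hecke $L$-function of every $\chi\in\widehat G$ satisfies
$$L_K(1/2+it,\chi)\ll\Delta^{1/4-\theta}(1+|t|)^{1/2}.\qquad\qed$$
\end{thm}

The last estimate is a weak bound of Nair--Tenenbaum type \cite{NT}. We include a proof because uniformity in the form matters.

\begin{lemma}\label{sieve}
Let $Q$ be a reduced primitive positive binary form of discriminant $-\Delta_1$, with $\Delta_1\le\Delta$. Let $\mathcal B$ be the set of $(x,y)\in\Z^2$ with $y\ne0$ and $Q(x,y)\le X$. Then $|\mathcal B|\ll X/\sqrt{\Delta_1}$. If $\Delta^{2/3}\le X\le\Delta^2$, then
$$\sum_{\mathcal B}\tau(Q(x,y))^2\ll\frac{X}{\sqrt{\Delta_1}}\LL^{O(1)},\qquad
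\sum_{\mathcal B}|\lambda(Q(x,y))|\ll\frac{X}{\sqrt{\Delta_1}}\LL^{3/5}.$$
\end{lemma}

\begin{proof}
Let $a=Q(1,0)\le\sqrt\Delta$ be the minimum. We may assume that $X\ge a$. On $\mathcal B$ we have $0<|y|\le2\sqrt{aX/\Delta_1}$. For each such $y$, the variable $x$ lies in an interval of length $\ell=2\sqrt{X/a}$ on which $Q\le2X$. This bounds $|\mathcal B|$.

In the given range $\ell\ge\Delta^{1/12}$. Fix $y$ and write $Q(x,y)=gP(x)$ with $P$ primitive, so that $g\mid(a,y^2)$. Let $\varrho(d)$ be the density of the integers $x$ with $d\mid P(x)$. Then
$$\varrho(p^j)\le2p^{-\lceil j/2\rceil}.$$
Indeed, factor $P$ over $\overline\Q_p$ into two linear polynomials of Gauss norm $1$. If $p^j\mid P(x)$, one factor has valuation at least $j/2$, which fixes $x$ modulo $p^{\lceil j/2\rceil}$. For $p\nmid e:=2a\Delta_1y$ we have the better bound $\varrho(p^j)\le2p^{-j}$.

Put $W=\Delta^{1/40}$. The interval contains $\varrho(d)(\ell+O(d))$ integers with $d\mid P(x)$. By \cite{La}, $\tau(n)^4\ll\sum_{d\mid n,\,d\le W}\tau(d)^{O(1)}$ for $n\le2\Delta^2$. Hence
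\begin{equation}\label{tau}
\sum_x\tau(P(x))^4\ll\ell\,\LL^{O(1)}.
\end{equation}
Summing over $y$, with $\tau(g)\le\tau(y^2)$, gives the first sum.

For the second, put $R=\LL_2/100$ and $z=\Delta^{1/R}$. Define a multiplicative function $f$ by $f(p^j)=1$ for $p>z$, by $f(p)=|\lambda(p)|$ for $p\le z$ with $p\nmid e$, and by $f(p^j)=j+1$ otherwise. As $P(x)$ has at most $3R$ prime factors exceeding $z$,
$$|\lambda(Q(x,y))|\le\tau(g)\,2^{3R}f(P(x)).$$
Write $f=1*f_1$. Then $f_1$ is supported on $z$-smooth numbers, and $|f_1|\le\tau$. For fixed $B$ and $\sigma=B/\log z$, Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{\substack{d>\sqrt W\\ d\ z\text{-smooth}}}\tau(d)\varrho(d)
\le W^{-\sigma/2}\prod_{p\le z}\bigl(1+O(p^{2\sigma-1})\bigr)\ll_B\LL^{C-B/8000},
\end{equation}
with $C$ independent of $B$.

If $P(x)$ has a $z$-smooth divisor exceeding $W$, it has one in $(\sqrt W,W]$. By \eqref{rankin} with $B$ large, \eqref{tau} and Cauchy--Schwarz, the divisors $d>W$ contribute $O(\ell)$ to $\sum_x\sum_{d\mid P(x)}f_1(d)$. Count the terms with $d\le W$, and complete the sum using \eqref{rankin}. We find
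$$\sum_xf(P(x))=\ell\sum_df_1(d)\varrho(d)+O(\ell).$$
The Euler factors on the right are non-negative. Those at $p\mid e$ are $1+O(1/p)$, and contribute $\LL_2^{O(1)}$. Since $2(|\lambda|-1)\le\lambda^2/2$, the others are at most $1+\lambda(p)^2/(2p)+O(p^{-2})$. By Rankin--Selberg theory they contribute $O(\LL^{1/2})$. Finally $2^{3R}\le\LL^{3/100}$, and the mean of $\tau((a,y^2))$ over $y$ is at most $\prod_{p\mid a}(1+O(1/p))\ll\LL_2^{O(1)}$.
\end{proof}

\section{Proof of the theorem for a single order}

\subsection{Small sets}

Keep the notation of \S2, and put
$$F(A)=\frac1h\sum_{\chi\in\widehat G}Z'(0,\chi)\overline{\chi(A)}.$$

\begin{prop}\label{decay}
For large $\Delta$ we have $F(1)\ne0$ and
$$F(A)/F(1)\ll m(A)^{-1/4}+\LL^{-1/3}.$$
\end{prop}

\begin{proof}
Expand $Z_p(u,\chi)=\sum_{t\in T_p}\widehat Z_p(u,t)\chi(t)$. By Proposition \ref{Zprop} and orthogonality, $F(A)=\sum_{t\mapsto A}I(t)$, where
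$$I(t)=\frac1{\pi i}\int_{(1)}\prod_p\widehat Z_p(u,t_p)\,q^u\Gamma(1+u)^2\frac{du}{u^2}.$$
Choose $t_0$ above $A$ with $m(t_0)=m(A)$. We evaluate $I(t_0)$, and bound the other terms absolutely.

\medskip
\emph{The local expansions.} For $p>p_0$ not dividing $c$,
\begin{equation}\label{unram}
Z_p=L_p(1+2u,\eta)\sum_{\fa\mid p^\infty}\frac{\chi(\fa)\lambda(\Nm\fa)}{(\Nm\fa)^{1/2+u}}.
\end{equation}
Now let $p>p_0$ and $p^k\,\|\,c$ with $k\ge1$. Let $H_i\subset T_p$ be the image of the units of the order of conductor $p^{k-i}$. Then $|H_i|\ge p^i(1-1/p)$, and $m\le p^{2i}$ on $H_i$. Let $e_i$ be the mean of $\chi$ on $H_i$. With $w_0=1$ and $w_i=(1-p^{-2iu})^2$, we have
\begin{equation}\label{ram}
Z_p=1+\sum_{i=1}^k(w_i-w_{i-1})e_i+w_k(L_p-1)e_k.
\end{equation}
For $j\ge1$, the coefficient of $p^{-ju}$ in $L_pe_k$ is a sum of $O(j^3)$ terms $z\chi(\varpi)e_k$. Here $|z|\le p^{-j/2}$, and $\varpi\in\OO_{K,p}$ has norm dividing $p^j$, so that $m\le p^{2k+j}$ on $\varpi H_k$.

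\medskip
\emph{The main term.} In the strip $|\re u|\le1/20$, the expansions \eqref{unram} and \eqref{ram} give, with absolute constants,
$$\widehat Z_p(u,1)=1+O(p^{-4/5}),\qquad\widehat Z_p(u,t)\ll m(t)^{-2/5}.$$
We take $p_0$ so large that $|\widehat Z_p(u,1)|\ge1/2$ and $|\widehat Z_p(u,t)/\widehat Z_p(u,1)|\le m(t)^{-1/4}$ for all $p>p_0$. Write
$$\prod_p\widehat Z_p(u,t_p)=Z_0(u)\beta(u,t),\qquad Z_0(u)=\prod_{p>p_0}\widehat Z_p(u,1).$$
Using Lemma \ref{local} at $p\le p_0$, we see that $\beta$ is holomorphic in the strip and $\beta\ll m(t)^{-1/4}$. The inverse roots of $L_p^{-1}$ are stable under complex conjugation and have size at most $p^{-1/2}$. So $L_p(0,\chi)^{-1}\ge(1-p^{-1/2})^4$, and hence $\beta(0,1)\asymp1$.

By \eqref{unram}, $Z_0(u)$ agrees with
$$L(1+2u,\eta)\,L(1+2u,{\rm Sym}^2\pi)/\zeta(2+4u)$$
except for the Euler factors at $p\le p_0$ and at $p\mid c$. By \eqref{ram}, the correction at a prime $p>p_0$ dividing $c$ is bounded in the strip. At $u=0$ it has value $1+O(1/p)$ and derivative $O(\log p/p)$. Proposition \ref{dirichlet} now gives
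$$Z_0(0)\gg\LL_2^{-O(1)},\qquad Z_0'(0)/Z_0(0)\ll\LL_2,\qquad Z_0(u)\ll\Delta^\epsilon(1+|u|)^{O(1)}.$$
Moving the contour to $\re u=-1/20$, we obtain
\begin{equation}\label{mainterm}
I(t)=2Z_0(0)\bigl(\beta(0,t)\log q+O(m(t)^{-1/4}\LL_2)\bigr)+O(\Delta^{-1/30}).
\end{equation}

\medskip
\emph{The other terms.} Let $\mathcal P$ consist of the primes $p\le p_0$ and those dividing $c$. Multiply out \eqref{ram} and the expansions of Lemma \ref{local} to get
$$\prod_{p\in\mathcal P}Z_p=\sum_\nu z_\nu f_\nu^{-u}\frac1{|H_\nu|}\sum_{t\in t_\nu H_\nu}\chi(t).$$
Here $f_\nu\gg1$. The group $H_\nu\subset T$ comes from the local units of the order of conductor $c/k_\nu$, for some $k_\nu\mid c$, and $|H_\nu|\gg k_\nu/\LL_2$. On $t_\nu H_\nu$ we have $m\le k_\nu^2n_\nu$, where $n_\nu$ is a constant times the product of the powers $p^j$ arising from the factors $L_p$. Moreover
\begin{equation}\label{coeff}
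\sum_\nu|z_\nu|f_\nu^{-1/2}\ll\LL_2^{O(1)},\qquad\sum_\nu|z_\nu|n_\nu^{1/4}\ll\Delta^\epsilon.
\end{equation}
Indeed, the local factors of these two sums are $1+O(1/p)$ and $O(k+1)$. For the first, it is essential that $w_i-w_{i-1}$ has no constant term.

Put $V(\xi)=\frac1{\pi i}\int_{(1)}\xi^{-u}\Gamma(1+u)^2u^{-2}du$, so that $V(\xi)\ll_\sigma\xi^{-\sigma}$ for every $\sigma>0$. Then $F(A)-I(t_0)$ equals
$$\sum_\nu\frac{z_\nu}{|H_\nu|}\sum_{b,\fa}\frac{\eta(b)\lambda(\Nm\fa)}{b\sqrt{\Nm\fa}}V\Bigl(\frac{f_\nu b^2\Nm\fa}{q}\Bigr)\,\#\{t\in\fa t_\nu H_\nu:t\mapsto A,\ t\ne t_0\},$$
where the positive integer $b$ and the ideal $\fa$ are prime to $\mathcal P$. The last factor is at most $3$. It vanishes unless $\fa$ lies in one particular class of the order of conductor $c/k_\nu$. So the norms $\Nm\fa$ are values $Q(x,y)$ of a reduced form of discriminant $-\Delta/k_\nu^2$.

Consider the terms with $y\neq0$ and $X/2<\Nm\fa\le X$. For given $\nu$ and $b$, Lemma \ref{sieve} bounds their contribution by
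$$\frac{|z_\nu|}{b}\,\LL_2\,\Bigl(\frac X\Delta\Bigr)^{1/2}\min(\xi^{-1/4},\xi^{-2})\,J(X),\qquad \xi=\frac{f_\nu b^2X}{\Delta}.$$
Here $J(X)=\LL^{3/5}$ for $\Delta^{2/3}\le X\le\Delta^2$, and $J(X)=X^\epsilon$ otherwise. The sum over dyadic $X$ and over $b$ is
$$\ll|z_\nu|\bigl(f_\nu^{-1/2}\LL^{3/5}\LL_2+\Delta^{-1/13}\bigr).$$

If $y=0$, then $\fa$ is an integer multiple of an ideal of norm $a=Q(1,0)$. Since $t\ne t_0$, \eqref{unique} gives $\sqrt\Delta/2\le m(t)\le k_\nu^2n_\nu a$. These terms therefore contribute
$$\ll|z_\nu|\Delta^\epsilon(k_\nu^2a)^{-1/2}\ll|z_\nu|n_\nu^{1/4}\Delta^{-1/8+\epsilon}.$$
By \eqref{coeff} we conclude that $F(A)-I(t_0)\ll\LL^{3/5}\LL_2^{O(1)}$. With \eqref{mainterm} this gives $|F(1)|\asymp Z_0(0)\LL\gg\LL\,\LL_2^{-O(1)}$, and the proposition follows.
\end{proof}

\begin{cor}\label{small}
Let $\Delta$ be large.

1. If $S\subset G$ has $n\ge1$ elements, the points $x^g$ with $g\in S$ have rank $\gg\min(n^{1/9},\LL^{1/3})$.

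2. There is $\chi\in\widehat G$ with $Z'(0,\chi)\ne0$ and $\chi^4\ne1$.
\end{cor}

\begin{proof}
1. The rank in question is that of the matrix $(\chi(g))$, where $g\in S$ and $x_\chi\ne0$. By Proposition \ref{Zprop} it is at least the rank of $(F(g^{-1}g'))_{g,g'\in S}$, and in particular it is positive. Let $r$ be a small multiple of $\min(n^{1/9},\LL^{1/3})$, and $C$ a large constant. By \eqref{ball} we can choose greedily $r$ elements of $S$ whose ratios all have $m>Cr^4$. By Proposition \ref{decay} the corresponding submatrix is strictly diagonally dominant.

2. Take a split prime $\fp\nmid c$ of norm in $(\LL^{20},2\LL^{20}]$. By \eqref{unique}, $m([\fp]^4)=(\Nm\fp)^4$. Hence $F([\fp]^4)\ne F(1)$.
\end{proof}

\subsection{Large sets}

The next proposition holds for any imaginary quadratic order of large discriminant $-\Delta$.

\begin{prop}\label{spread}
There is an absolute constant $C_1$ with the following property. Let $S\subset G$ have $n$ elements, where $\LL^{C_1}\le n\le\Delta^\theta$. Then for some $g\in G$ the depths $y(gs)$, $s\in S$, have $\gg n^{\theta/48}$ distinct integer parts.
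\end{prop}

\begin{proof}
Put
$$\kappa=\theta/4,\qquad U=n^{1/12},\qquad M=U^\kappa,\qquad X=\frac{\sqrt\Delta}{8UM}.$$
Let $\mathcal U$ contain one prime ideal above each split prime in $(U,2U]$ not dividing $c$. Then $|\mathcal U|\gg U/\log U$. Fix a non-zero smooth function $w\ge0$ supported in $[1,2]$. We make three independent random choices:
\begin{itemize}
\item $s\in S$, uniformly;
\item $\fp\in\mathcal U$, uniformly;
\item a primitive ideal $\fa$ prime to $c$, with weight $w(\Nm\fa/X)$.
\end{itemize}
Set $g=[\fa\fp]s^{-1}$ and $y=\sqrt\Delta/(2\Nm(\fa\fp))\in[M,4M]$. We will show that the pair $(g,\lfloor y\rfloor)$ is well spread. Write
$$a(\chi,t)=\mathbb E\,\chi(\fa)(\Nm\fa)^{it},\qquad b(\chi,t)=\mathbb E\,\chi(\fp)(\Nm\fp)^{it},\qquad\sigma(\chi)=\mathbb E\,\overline{\chi(s)}.$$
Throughout, $t$ is real with $|t|\le M$. We need three estimates.

\medskip
\emph{The long sum.} The Dirichlet series of the primitive ideals prime to $c$ is $L_K(v,\chi)/\zeta(2v)$, with the Euler factors at $c$ removed. For $\chi=1$ its residue at $v=1$ is $\gg1/\LL$. By Mellin inversion and Theorem \ref{subconv}, the integral on $\re v=1/2$ is
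$$\ll X^{1/2}M^{1/2}\Delta^{1/4-\theta+\epsilon}\ll X\Delta^{-3\theta/4}.$$
So the total weight of the ideals $\fa$ is $\gg X/\LL$, and
\begin{equation}\label{long}
a(\chi,t)\ll\Delta^{-\theta/2}\quad(\chi\ne1),\qquad a(1,t)\ll(1+|t|)^{-1}.
\end{equation}

\medskip
\emph{The short sum.} Let $k$ be the largest integer with $(2U)^k<\sqrt\Delta/2$. Products of $k$ elements of $\mathcal U$ are primitive. By \eqref{unique}, distinct products lie in distinct classes. Hence, for $C_1$ large,
$$\sum_\chi|b(\chi,t)|^{2k}\le\frac{h\,k!}{|\mathcal U|^k}\le h(2U)^{-k(1-\kappa)}.$$
Since $(2U)^k\ge\sqrt\Delta/(4U)$, it follows that for each $t$
\begin{equation}\label{short}
\#\{\chi:|b(\chi,t)|>U^{-\kappa}\}\le h(2U)^{-k(1-3\kappa)}\ll U\Delta^{3\kappa/2}\LL\ll\Delta^{\theta/2}.
\end{equation}

\medskip
\emph{The mean square.} Let $\fa',s'$ be independent copies of $\fa,s$. By orthogonality,
$$\sum_\chi|a(\chi,t)\sigma(\chi)|^2\le h\,\mathbb P\bigl([\fa\overline{\fa'}]=s/s'\bigr).$$
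An ideal of norm $l$ has at most $\tau(l)^2$ divisors. So the number of pairs $\fa,\fa'$ with $[\fa\overline{\fa'}]=A$ is at most $\sum\tau(Q(v))^2$, where $Q$ is the reduced form of $A$ and $0<Q(v)\le4X^2$. Apply Lemma \ref{sieve}, and sum directly over the multiples of the shortest vector. The number of pairs is
$$\ll\bigl(X^2\Delta^{-1/2}+Xm(A)^{-1/3}\bigr)\LL^{O(1)}.$$
By \eqref{ball}, the mean of $m(s/s')^{-1/3}$ is $O(n^{-1/6})$. Each ideal has probability $O(\LL/X)$, and $UM\le n^{1/6}$. Therefore
\begin{equation}\label{energy}
\sum_\chi|a(\chi,t)\sigma(\chi)|^2\ll h\Bigl(\frac1{\sqrt\Delta}+\frac{n^{-1/6}}{X}\Bigr)\LL^{O(1)}\ll\LL^{O(1)}.
\end{equation}

\medskip
Let $P$ be the probability that two independent trials give the same pair $(g,\lfloor y\rfloor)$. In that event the two values of $\log\Nm(\fa\fp)$ differ by at most $1/M$. Orthogonality and the Fej\'er kernel give
$$P\ll\frac1{hM}\int_{-M}^M\sum_\chi|a(\chi,t)b(\chi,t)\sigma(\chi)|^2\,dt.$$
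By \eqref{long}, the trivial character contributes $O(1)$ to the integral. The other characters counted in \eqref{short} contribute $O(M\Delta^{-\theta/2})$. By \eqref{energy}, the rest contribute $O(MU^{-2\kappa}\LL^{O(1)})$. Each is $O(1)$ if $C_1$ is large. Thus $P\ll1/(hM)$.

The ideal $\fa\fp$ is primitive unless $\overline\fp\mid\fa$, which has probability $O(\LL/|\mathcal U|)$. When it is primitive, \eqref{unique} shows that $y=y(gs)$. So with probability at least $1/2$ our pair lies in
$$\Omega=\{(g,\lfloor y(gs)\rfloor):g\in G,\ s\in S\}.$$
Cauchy--Schwarz gives $1/4\le|\Omega|P$, so $|\Omega|\gg hM$. Some $g$ therefore occurs in $\gg M=n^{\theta/48}$ pairs.
\end{proof}

\subsection{Combining the two ranges}

\begin{prop}\label{single}
There is an absolute $\delta_1\in(0,1)$ such that, if $n$ distinct special points have the same order and their images have rank $r$, then $r+1\gg n^{\delta_1}$.
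\end{prop}

\begin{proof}
Let $\OO$ be the order. The ring $\OO'={\rm End}(C_1)$ contains $\OO$ with index dividing $N$, and $|\Pic(\OO')|\le h$. Hence $O(h)$ special points have order $\OO$, and they form $O(1)$ orbits under $G$. If $\Delta$ is bounded then so is $n$. Otherwise, at the cost of a constant factor in $n$, we may assume that the points lie in one orbit and have distinct curves $C_1$.

Let $C$ be a large absolute constant. If $n\le\LL^C$, Corollary \ref{small} gives $r\gg n^{1/(3C)}$. If $n>\LL^C$, choose $\lfloor n^\theta\rfloor$ of the points, and apply Proposition \ref{spread} to the classes of their curves in $\Pic(\OO')$. Translation by $g$ is realized by an automorphism of $\Qa/K$, and this preserves rank. Proposition \ref{cusp} now gives
$$r+1\gg n^{\theta^2/48}/\LL\ge n^{\theta^2/96}.\qedhere$$
\end{proof}

\section{Going from one order to all orders}

\begin{prop}\label{orders}
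If $n$ special points have distinct orders and their images have rank $r$, then $r+1\gg n$.
\end{prop}

\begin{proof}
Discard the $O(1)$ points of small discriminant. Write $x_i$, $K_i$, $c_i$ for the images, fields and conductors of the others. Let $C_0$ be as in Proposition \ref{Zprop}. On passing to a fixed proportion of the points, we may assume that for each $p\mid C_0$ the valuations $v_p(c_i)$ are congruent modulo $v_p(C_0)+1$. Then $c_i\mid C_0c_j$ implies $c_i\mid c_j$. We show that these $x_i$ are independent.

Choose $\chi_i$ as in the second part of Corollary \ref{small}, and let $\rho_i$ be the induced representation of ${\rm Gal}(\Qa/\Q)$. It is irreducible, and $x_i$ has a non-zero $\rho_i$-isotypic component. We have
$$\rho_i\otimes\rho_i^\vee=1\oplus\eta_{K_i}\oplus{\rm Ind}\,\chi_i^2.$$
The last summand is irreducible because $\chi_i^4\ne1$. So $\rho_i$ is induced from no quadratic field other than $K_i$.

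Suppose that $x_j$ also has a non-zero $\rho_i$-component. Then $\rho_i$ is induced from a ring class character of $K_j$ of conductor dividing $c_j$. Thus $K_j=K_i$, and that character is $\chi_i^{\pm1}$. By Proposition \ref{Zprop} we get $c_i\mid C_0c_j$, and so $c_i\mid c_j$.

In a non-trivial relation among the points, take a term $x_i$ with $c_i$ maximal. The orders are distinct, so no other term has a $\rho_i$-component. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift the $n$ CM points to special points. Either $\sqrt n$ of these have distinct orders, or $\sqrt n$ have the same order. Propositions \ref{orders} and \ref{single} give the theorem with $\delta=\delta_1/2$.
\end{proof}

\end{document}
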